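\documentclass[reqno]{amsart}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lloc}{\mathrm{loc}}

\title[A short proof of nonexistence for fractional Laplacians]{A short proof of nonexistence for evolution equations with fractional powers of the Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of D'Abbicco and Fujiwara on the nonexistence of global-in-time weak solutions to
\[ \partial_t^m u+\sum_{j=0}^{m-1}a_j(-\Delta)^{\sigma_j}\partial_t^j u=|\partial_t^\ell u|^p, \qquad 1<p\leq p_c, \]
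for data which satisfy a sign condition. One argument, with one scaling parameter, covers both the subcritical and the critical powers. The bound needed for the fractional Laplacian of the test function comes from an elementary convolution inequality. The proof requires only integrable data, and it determines the space-time integral of the nonlinearity for every global solution.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the nonexistence of global solutions to higher order evolution equations which are nonlocal in space. Our purpose is to simplify its proof, above all at the critical exponent.

Given an integer $m\geq1$, coefficients $a_j\in\R$ and powers $\sigma_j\geq0$, let
\begin{equation}\label{eq:L}
L=\sum_{j=0}^m A_j\partial_t^j,\qquad A_j=a_j(-\Delta)^{\sigma_j},\qquad a_m=1,\quad \sigma_m=0,
\end{equation}
where $\sigma_j$ is not an integer for at least one $j$ with $a_j\neq0$. For $p\in(1,\infty)$ and $\ell\in\{0,\ldots,m-1\}$, we study the Cauchy problem
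\begin{equation}\label{eq:CP}
\begin{cases}
Lu=|\partial_t^\ell u|^p, & t>0,\ x\in\R^n,\\
\partial_t^ju(0,x)=u_j(x), & j=0,\ldots,m-1.
\end{cases}
\end{equation}

The model case is the structurally damped operator
\begin{equation}\label{eq:damped}
L=\partial_t^2+(-\Delta)^{\sigma_1}\partial_t+(-\Delta)^{\sigma_0},
\end{equation}
for which small data results above a critical power were obtained in~\cite{DAE17,DAE22}. If the $\sigma_j$ are integers, nonexistence below that power follows from the test function method of Mitidieri and Pohozaev~\cite{MP}. The critical power itself is reached as in Zhang~\cite{Z}, using that the derivatives of a cut-off function vanish where the function is constant. For the general operator~\eqref{eq:L}, nonexistence up to and including a critical exponent $p_c$ was proved by D'Abbicco and Fujiwara~\cite{DF}. Fractional powers cause two difficulties.

The first one is that $(-\Delta)^\sigma$ does not preserve supports. For nonnegative solutions, the one-sided inequality of C\'ordoba and C\'ordoba~\cite{CC} is sufficient, see~\cite{FK}. For solutions which may change sign, one uses a test function $w$ with polynomial decay, such that
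\begin{equation}\label{eq:dom}
|(-\Delta)^\sigma w|\leq Cw.
\end{equation}
In~\cite{BV,F18,DR,DF}, this is deduced from finer decay estimates, which are proved by splitting a singular integral into several regions depending on $x$ (see also~\cite{DN}).

The second difficulty is that $(-\Delta)^\sigma w$ does not vanish near the origin, so that Zhang's argument does not apply as it stands. In~\cite{DF}, the case $p=p_c$ has its own proof, which follows Fino and Karch~\cite{FK}. A second dilation parameter is introduced in space, the terms with $j>\ell$ and with $j\leq\ell$ are estimated in different ways, and the two parameters are sent to infinity one after the other. For some operators, one may instead correct $w$ so that its fractional Laplacian vanishes at the origin, see~\cite[Remark~5.2]{DF} and~\cite{F21}. Other special test functions are constructed in~\cite{CG} for second order equations. The papers~\cite{F21,CG} also estimate the lifespan, a question which we do not address.

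We keep the test function of~\cite{DF} and the usual application of H\"older's inequality, and we shorten the treatment of both difficulties. For the first one, it is enough to split the singular integral at radius $1$ and to use $w*w\leq Cw$. For the second one, we observe that no vanishing near the origin is needed. The adjoint operator, applied to the rescaled test function, gives a family which is bounded in $L^{p'}$ and tends to zero uniformly, hence weakly. This removes the second parameter, the distinction among the terms of $L$, and the distinction between $p<p_c$ and $p=p_c$.

Neither tool is new in itself. The convolution inequality is classical (see~\cite[Chapter~11]{Gr}), and related estimates for L\'evy operators acting on slowly changing weights appear in~\cite{GQSV}. The idea of first proving that the solution is in $L^p$, and then using the smallness of its tail, is the one in~\cite{MP,Z}. It is also natural for stationary nonlocal inequalities; see~\cite{KL} for the test function method in that setting.

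The plan of the paper is the following:
\begin{itemize}
\item in Section~\ref{sec:weak}, we recall the notion of weak solution and we fix the test function in time;
\item in Section~\ref{sec:frac}, we prove~\eqref{eq:dom};
\item in Section~\ref{sec:critical}, we choose the scaling;
\item in Section~\ref{sec:proof}, we prove Theorem~\ref{thm:main};
\item in Section~\ref{sec:examples}, we apply it to two models.
\end{itemize}
We take the definitions from~\cite{DF}, but we use none of its results.

Throughout, $p'=p/(p-1)$, $\<x\>=(1+|x|^2)^{1/2}$, $b_+=\max\{b,0\}$, $1/0=\infty$, and $[\sigma]$ is the integer part of $\sigma$. We fix
\begin{equation}\label{eq:s}
s=\min\{\sigma_j-[\sigma_j]:\ a_j\neq0,\ \sigma_j\notin\mathbb Z\}\in(0,1),\qquad q=n+2s.
\end{equation}

\begin{Definition}\label{def:pc}
For $\eta\in[0,\infty)$, let
\[ g(\eta)=\min_{j:\,a_j\neq0}\{(j-\ell)\eta+2\sigma_j\},\qquad h(\eta)=\frac{n+\eta}{(n+\eta-g(\eta))_+}, \]
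and let $h(\infty)=\lim_{\eta\to\infty}h(\eta)$, so that $h:[0,\infty]\to(0,\infty]$ is continuous. The \emph{critical exponent} of~\eqref{eq:CP} is $p_c=\max_{\eta\in[0,\infty]}h(\eta)$.
\end{Definition}

We can now state the result.

\begin{Theorem}\label{thm:main}
Let $L$ be as in~\eqref{eq:L}. Suppose that $u_j=0$ for $j<\ell$ and that $u_j\in L^1(\R^n)$ for $\ell\leq j\leq m-1$. Put
\[ I=\{j\geq\ell:\ \sigma_{j+1}=0,\ a_{j+1}\neq0\},\qquad M=\sum_{j\in I}a_{j+1}\int_{\R^n}u_j(x)\,dx. \]
If $1<p\leq p_c$, then every global-in-time weak solution $u$ to~\eqref{eq:CP}, in the sense of Definition~\ref{def:weak}, satisfies
\begin{equation}\label{eq:identity}
\int_0^\infty\int_{\R^n}|\partial_t^\ell u|^p\,dx\,dt=-M.
\end{equation}
In particular, under the sign condition $M>0$, a global-in-time weak solution can exist only if $p>p_c$.
\end{Theorem}

\begin{Remark}
The last assertion contains~\cite[Theorem~1.2]{DF}, where the data with $j\notin I$ are taken in the smaller space $L^1(\<x\>^q dx)$. In the arXiv version of~\cite{DF}, the solution space has the weight $\<x\>^{q}$ in the theorem, and the weight $\<x\>^{-q}$ in the definition of weak solution. We use the latter, which gives the larger space, so both readings are covered.
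\end{Remark}

\section{Weak solutions and the test function in time}\label{sec:weak}

The next two definitions are those of~\cite[Section~2]{DF}, for solutions which are global in time.

\begin{Definition}\label{def:class}
A smooth function $\varphi$ on $\R^n$ belongs to $\mathcal C_q^\infty$ if $\<x\>^q(-\Delta)^\sigma\varphi$ is bounded for every $\sigma\geq0$ such that $\sigma-[\sigma]\in\{0\}\cup[s,1)$. We call these powers $\sigma$ \emph{admissible}.
\end{Definition}

By~\eqref{eq:s}, the power $\sigma_j$ is admissible whenever $a_j\neq0$. If $\psi\in\mathcal C_c^\infty([0,\infty))$, we extend the notation $\psi^{(k)}$ to negative integers $k$ by the recursion
\[ \psi^{(k)}(t)=-\int_t^\infty\psi^{(k+1)}(\tau)\,d\tau. \]

\begin{Definition}\label{def:weak}
Let $u_j=0$ for $j<\ell$ and $u_j\in L^1(\<x\>^{-q}dx)$ for $j\geq\ell$. A function
\[ u\in W^{\ell,p}_\lloc\big([0,\infty),L^p(\R^n,\<x\>^{-q}dx)\big),\qquad \partial_t^ju(0,\cdot)=0\quad\text{for } j<\ell, \]
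is a \emph{global-in-time weak solution} to~\eqref{eq:CP} if $v=\partial_t^\ell u$ satisfies
\begin{equation}\label{eq:weak}
\begin{split}
&\int_0^\infty\int_{\R^n}|v|^p\,\psi\,\varphi\,dx\,dt+\sum_{j=\ell}^{m-1}\int_{\R^n}u_j\,A_{j+1}\varphi\,dx\\
&\qquad=\sum_{j=0}^m(-1)^{j-\ell}\int_0^\infty\int_{\R^n}v\,\psi^{(j-\ell)}A_j\varphi\,dx\,dt
\end{split}
\end{equation}
for all $\varphi\in\mathcal C_q^\infty$ and all $\psi\in\mathcal C_c^\infty([0,\infty))$ which are equal to $1$ near $t=0$.
\end{Definition}

In time, we use the customary power of a cut-off function, as in~\cite{MP,DF}. Let $\chi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. From now on, $\psi=\chi^N$, where $N\geq mp'$ is an integer.

\begin{Lemma}\label{lem:time}
For every integer $k\leq m$, we have $|\psi^{(k)}|\leq C\psi^{1/p}$.
\end{Lemma}

\begin{proof}
If $0\leq k\leq m$, the Leibniz rule gives $|\psi^{(k)}|\leq C\chi^{N-m}\leq C\chi^{N/p}$. Since $\psi$ is nonincreasing and supported in $[0,1]$, we have $\int_t^\infty\psi\,d\tau\leq\psi(t)$. By induction, $|\psi^{(k)}|\leq\psi\leq\psi^{1/p}$ for $k<0$.
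\end{proof}

\section{Fractional Laplacian of the test function in space}\label{sec:frac}

The operator $(-\Delta)^\sigma$ is the Fourier multiplier with symbol $|\xi|^{2\sigma}$. For $\theta\in(0,1)$ and $f\in\bigcap_kH^k(\R^n)$, it has the standard representation
\begin{equation}\label{eq:rep}
(-\Delta)^\theta f(x)=c_{n,\theta}\int_{\R^n}\frac{2f(x)-f(x+y)-f(x-y)}{|y|^{n+2\theta}}\,dy,
\end{equation}
see~\cite[Section~3]{NPV}. Indeed, \eqref{eq:rep} follows from Fourier inversion and Fubini's theorem, because $\int(1-\cos(y\cdot\xi))|y|^{-n-2\theta}dy$ is a positive multiple of $|\xi|^{2\theta}$.

\begin{Lemma}\label{lem:space}
Let $w(x)=\<x\>^{-q}$. For every admissible $\sigma$, we have $|(-\Delta)^\sigma w|\leq C_\sigma w$.
\end{Lemma}

\begin{proof}
Differentiation gives $|\partial^\alpha w|\leq C_\alpha w$ for all $\alpha$, which settles the case of integer $\sigma$. Otherwise, we apply~\eqref{eq:rep} with $\theta=\sigma-[\sigma]\in[s,1)$ and $f=(-\Delta)^{[\sigma]}w$.

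On the unit ball centered at $x$, we have $|D^2f|\leq Cw\leq C2^qw(x)$. So, for $|y|\leq1$, the numerator in~\eqref{eq:rep} is bounded by $C|y|^2w(x)$, and this region contributes at most $Cw(x)$. For $|y|>1$, we have $|y|^{-n-2\theta}\leq|y|^{-q}\leq Cw(y)$. Since $|f|\leq Cw$, and $w$ is even and integrable, we obtain
\[ |(-\Delta)^\sigma w|\leq C\,(w+w*w). \]
Finally, one of $|y|$ and $|x-y|$ is at least $|x|/2$, and $w(x/2)\leq2^qw(x)$. Therefore
\[ w(y)\,w(x-y)\leq2^qw(x)\big(w(y)+w(x-y)\big), \]
and integration in $y$ gives $w*w\leq2^{q+1}\|w\|_{L^1}\,w$.
\end{proof}

For $R\geq1$, let $w_R(x)=w(x/R)$. By homogeneity, for every admissible $\sigma$,
\begin{equation}\label{eq:wR}
|(-\Delta)^\sigma w_R|\leq C_\sigma R^{-2\sigma}w_R.
\end{equation}
As $w_R\leq R^qw$, this also shows that $w_R\in\mathcal C_q^\infty$.

\section{The critical exponent and the scaling}\label{sec:critical}

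The exponent $p_c$ enters the proof only through the following fact.

\begin{Lemma}\label{lem:eta}
If $1<p\leq p_c$, there is $\eta\in(0,\infty)$ such that
\begin{equation}\label{eq:eta}
(j-\ell)\eta+2\sigma_j\geq\gamma:=\frac{n+\eta}{p'}\qquad\text{whenever } a_j\neq0.
\end{equation}
\end{Lemma}

\begin{proof}
Condition~\eqref{eq:eta} is equivalent to $h(\eta)\geq p$. Since $h(0)=1$, a maximum point of $h$ is positive, and we are done if it is finite. If it is $\infty$, then $h(\infty)>1$. But $h(\infty)=1/(\ell+1-j_*)_+$, with $j_*=\min\{j:a_j\neq0\}$. Hence $h(\infty)=\infty$, and any large $\eta$ will do.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $1<p\leq p_c$, let $u$ be a global-in-time weak solution, and put $v=\partial_t^\ell u$ and $Q=(0,\infty)\times\R^n$. We fix $\eta$ and $\gamma>0$ as in Lemma~\ref{lem:eta}. For $R\geq1$, we test~\eqref{eq:weak} with $\psi_R(t)=\psi(R^{-\eta}t)$ and $w_R(x)$. This gives
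\begin{equation}\label{eq:tested}
X_R+M_R=\int_Qv\,\Phi_R,
\end{equation}
where
\begin{gather*}
X_R=\int_Q|v|^p\psi_Rw_R,\qquad M_R=\sum_{j=\ell}^{m-1}\int_{\R^n}u_j\,A_{j+1}w_R,\\
\Phi_R=\sum_{j=0}^m(-1)^{j-\ell}\psi_R^{(j-\ell)}A_jw_R.
\end{gather*}
Each $X_R$ is finite, since $\psi_R$ has compact support and $w_R\leq R^qw$. As $R\to\infty$, we have $\psi_Rw_R\nearrow1$, so that $X_R\to\int_Q|v|^p\in[0,\infty]$. Moreover, $M_R\to M$ by dominated convergence. Indeed, $A_{j+1}w_R=a_{j+1}w_R$ if $j\in I$, whereas $A_{j+1}w_R\to0$ uniformly if $j\notin I$, by~\eqref{eq:wR}. So~\eqref{eq:identity} follows once we show that the right-hand side of~\eqref{eq:tested} tends to zero.

For every integer $k$, we have $\psi_R^{(k)}(t)=R^{-k\eta}\psi^{(k)}(R^{-\eta}t)$. Thus Lemma~\ref{lem:time}, \eqref{eq:wR} and~\eqref{eq:eta} yield
\begin{equation}\label{eq:Phi}
|\Phi_R|\leq CR^{-\gamma}\psi_R^{1/p}w_R.
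\end{equation}
Since $\Phi_R=0$ for $t\geq R^\eta$, and $\int_0^{R^\eta}\int_{\R^n}w_R\,dx\,dt=R^{\gamma p'}\|w\|_{L^1}$, H\"older's inequality with respect to $w_R\,dx\,dt$ gives
\begin{equation}\label{eq:holder}
\int_E|v\,\Phi_R|\leq C\Big(\int_E|v|^p\psi_Rw_R\Big)^{1/p}
\end{equation}
for every measurable $E\subset Q$, with $C$ independent of $R$ and $E$.

The choice $E=Q$ gives $X_R\leq CX_R^{1/p}+|M_R|$. Hence $X_R$ stays bounded, that is, $v\in L^p(Q)$. Now let $B\subset Q$ be bounded and measurable. Using~\eqref{eq:Phi} on $B$ and~\eqref{eq:holder} on $Q\setminus B$, we get
\[ \int_Q|v\,\Phi_R|\leq CR^{-\gamma}\|v\|_{L^1(B)}+C\|v\|_{L^p(Q\setminus B)}. \]
The last term is as small as we wish if $B$ is large, and the first one tends to zero as $R\to\infty$, for fixed $B$. Therefore $\int_Qv\,\Phi_R\to0$, and~\eqref{eq:identity} is proved. It cannot hold if $M>0$, and this gives the last assertion of the theorem. \qed

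\section{Examples}\label{sec:examples}

To apply Theorem~\ref{thm:main}, it suffices to exhibit one $\eta$ with $h(\eta)\geq p$.

\begin{Example}
Let $L$ be as in~\eqref{eq:damped}, with $\sigma_0,\sigma_1>0$ not both integers, and let $\kappa=\min\{2\sigma_1,\sigma_0\}$. Here $M=\int_{\R^n}u_1\,dx$. If $\ell=0$, then $g(2\sigma_0-\kappa)=2\sigma_0$. If $\ell=1$ and $u_0=0$, then $g(\kappa)=\kappa$. So, for integrable data with $M>0$, there is no global-in-time weak solution when, respectively,
\[ 1<p\leq1+\frac{2\sigma_0}{(n-\kappa)_+},\qquad 1<p\leq1+\frac\kappa n. \]
These are the ranges found in~\cite[Section~6]{DF}.
\end{Example}

\begin{Example}
Identity~\eqref{eq:identity} is also meaningful for $M<0$. Let $\sigma>0$ be non-integer, and let $z$ be a global-in-time weak solution to
\[ z_t+(-\Delta)^\sigma z=-|z|^p,\qquad z(0,\cdot)=z_0\in L^1(\R^n). \]
By this we mean that $u=-z$ solves~\eqref{eq:CP} with $L=\partial_t+(-\Delta)^\sigma$ and $\ell=0$. Since $h(2\sigma)=1+2\sigma/n$, we obtain
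\[ \int_0^\infty\int_{\R^n}|z|^p\,dx\,dt=\int_{\R^n}z_0\,dx,\qquad 1<p\leq1+\frac{2\sigma}n. \]
In other words, the whole initial mass is absorbed. For $\sigma<1$ and nonnegative solutions, this is the decay of mass proved in~\cite[Theorem~2]{FK}.
\end{Example}

\end{document}
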